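\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{The generalized argument shift conjecture holds in algebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

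\begin{document}
\maketitle

\begin{abstract}
The generalized argument shift conjecture asks for a complete family of polynomials on the dual of a Lie algebra which commute with respect to both the Lie--Poisson and the frozen argument bracket. We prove that such a family exists for every finite-dimensional complex Lie algebra and every shift, provided that polynomials are replaced by algebraic functions, that is, by rational functions on a finite cover. The family extends the Mishchenko--Fomenko subalgebra. It follows that the Mishchenko--Fomenko Hamiltonians of any Lie algebra are integrable in the non-commutative sense by rational functions. We also give a condition under which no cover is needed, and verify it for a large class of Frobenius Lie algebras.
\end{abstract}

\section{Introduction}

Let $\g$ be a finite-dimensional complex Lie algebra. Each $x\in\g^*$ defines a skew-symmetric form $\A_x(\xi,\eta)=\langle x,[\xi,\eta]\rangle$ on $\g$, whose kernel is the stabilizer $\g_x$. The least dimension of $\g_x$ is the \emph{index} $\ind\g$. Points where it is attained are \emph{regular}, and the others are \emph{singular}. For a fixed $a\in\g^*$, the formulas
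$$
\{f,g\}(x)=\A_x(\dd f(x),\dd g(x)),\qquad \{f,g\}_a(x)=\A_a(\dd f(x),\dd g(x))
$$
define the \emph{Lie--Poisson bracket} and the \emph{frozen argument bracket} on $\g^*$. Functions which commute with respect to both are said to be in \emph{bi-involution}. A commutative family contains at most
$$
b(\g)=\tfrac12(\dim\g+\ind\g)
$$
independent functions, and it is \emph{complete} if this number is reached.

The basic source of functions in bi-involution is the argument shift method of Mishchenko and Fomenko \cite{MF}. For regular $a$, one takes local analytic invariants $f$ of the coadjoint representation near $a$ and expands $f(a+\lambda x)$ in powers of $\lambda$. The coefficients are polynomials, and they generate a subalgebra $\F_a\subset S(\g)$ which is commutative for both brackets. By a theorem of Bolsinov \cite{Bol}, $\F_a$ is complete exactly when the singular set has codimension at least two.

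The codimension one part of the singular set is the zero set of the \emph{fundamental semi-invariant} $p_\g$. This is the greatest common divisor of the Pfaffians of the principal submatrices of $\A_x$ of order $\dim\g-\ind\g$. Izosimov \cite{Iz} adjoined to $\F_a$ the coefficients of $p_\g(a+\lambda x)$. The resulting algebra $\widetilde\F_a$ is still commutative for both brackets. It is complete exactly when the generic stabilizer on each component of $\{p_\g=0\}$ is the sum of an Abelian and the two-dimensional non-Abelian Lie algebra. This already fails for the Heisenberg algebra.

For the Lie--Poisson bracket alone there is no such restriction. Sadetov \cite{Sad} (see also \cite{Bol2}) proved that $S(\g)$ always contains $b(\g)$ algebraically independent commuting elements. In general, however, they do not commute with respect to $\{\,,\}_a$. The \emph{generalized argument shift conjecture} of Bolsinov and Zhang \cite{BZ}, also discussed in \cite{BMMT}, states that for every $\g$ and every regular $a$ there is a complete family of polynomials in bi-involution.

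We prove this statement with algebraic functions in place of polynomials, with no assumption on $\g$ or $a$. Our functions may have poles and may branch, and we make no claim about the polynomial version. The proof converts a complete family for one bracket into a complete family for two. The missing integrals are located at the points where the line $a+\lambda x$ meets the singular set. Near each such point we move the line by a $\lambda$-dependent coadjoint transformation, and expand Sadetov's polynomials along the resulting curve. The parameters of the transformation are then eliminated by solving algebraic equations.

\section{Algebraic functions in bi-involution}

An \emph{algebraic function} on $\g^*$ is an element of the algebraic closure of the field $\C(\g^*)$. Partial derivatives extend uniquely to this closure, and hence so do both brackets. Finitely many algebraic functions can be viewed as regular functions on an irreducible variety $Y$ equipped with an \'etale map $Y\to\g^*$. They are algebraically independent if and only if their differentials are linearly independent at a generic point.

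Recall that a non-zero $f\in S(\g)$ is a \emph{semi-invariant} of weight $\theta\in\g^*$ if $\{\xi,f\}=\theta(\xi)f$ for all $\xi\in\g$. It is \emph{proper} if $\theta\ne0$.

\begin{theorem}\label{thm1}
Let $\g$ be a finite-dimensional complex Lie algebra, let $a\in\g^*$ be arbitrary, and put $b=b(\g)$. Then there exist algebraically independent algebraic functions $h_1,\dots,h_b$ on $\g^*$ such that
$$
\{h_i,h_j\}=\{h_i,h_j\}_a=0\quad\text{for all } i,j.
$$
They can be chosen so that the shifts $f(a+\lambda x)$, $\lambda\in\C$, of all semi-invariants $f$ and, for regular $a$, all elements of $\F_a$ are algebraic over $\C(h_1,\dots,h_b)$.
\end{theorem}

The functions algebraic over $\C(h_1,\dots,h_b)$ form a field which is commutative for both brackets. So, for regular $a$, any transcendence basis of $\widetilde\F_a$ can be enlarged to a complete family in bi-involution. Averaging over the branches gives a statement about single-valued functions.

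\begin{corollary}
For every $\g$ and every regular $a$, the Hamiltonians from $\widetilde\F_a$ are integrable in the non-commutative sense by rational functions. That is, there are rational functions commuting with $\widetilde\F_a$ for both brackets whose differentials at a generic point $x$ span a subspace containing its own $\A_x$-orthogonal complement.
\end{corollary}

\begin{proof}
Take the coefficients of the minimal polynomials of $h_1,\dots,h_b$ over $\C(\g^*)$. Galois conjugation commutes with partial derivatives. Hence all conjugates of the $h_j$ commute with $\widetilde\F_a$, and so do these coefficients. The span of their differentials contains $\dd h_1,\dots,\dd h_b$, and thus a maximal isotropic subspace for $\A_x$.
\end{proof}

The theorem also covers any constant bracket compatible with a linear one.

\begin{corollary}
Let $\omega$ be a $2$-cocycle on $\g$, and let $2k$ be the maximal rank of the forms $\A_x+\lambda\omega$. Then there are $\dim\g-k$ independent algebraic functions which commute with respect to both $\{\,,\}$ and the bracket $\{f,g\}_\omega=\omega(\dd f,\dd g)$.
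\end{corollary}

\begin{proof}
Apply Theorem \ref{thm1} to the central extension $\g\oplus\C z$ defined by $\omega$, where $a$ vanishes on $\g$ and $\langle a,z\rangle=1$. We get $\dim\g+1-k$ functions, and may take $z$ to be one of them. Restrict the others to a generic hyperplane $z=c$. There the two brackets become $\{\,,\}+c\{\,,\}_\omega$ and $\{\,,\}_\omega$.
\end{proof}

\begin{remark}
Complete families of polynomials in bi-involution were constructed under the criteria of \cite{Bol,Iz}, and for particular algebras: those of dimension at most five and several series in \cite{BZ}, and seven-dimensional nilpotent algebras in \cite{Vor}. Kozlov \cite{K1} showed that adding the shifts of all semi-invariants to $\widetilde\F_a$ does not increase its transcendence degree. The closest general result is also due to Kozlov \cite{K2}: any pair of compatible Poisson brackets has a complete family of \emph{local analytic} functions in bi-involution near a generic point. That theorem gives no control over the continuation of these functions, and by Remark \ref{pencil} they may have to be transcendental.

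Our proof uses Sadetov's theorem as an input. Letting $\lambda$-dependent group elements act on $a+\lambda x$ is a standard device in the theory of Lax equations \cite{RS}. Proposition \ref{lagr} is a variant of the classical passage from a Lagrangian subspace over a discretely valued field to a Lagrangian submodule of a linking form (compare \cite[Chapter IV]{MH}). The reductions in Section \ref{pf1} are based on the work of Ooms and Van den Bergh \cite{OV}.
\end{remark}

\begin{remark}\label{pencil}
Theorem \ref{thm1} fails for a general pair of compatible linear brackets. On $\C^3$, put
$$
\alpha_0=x_2^2\,\dd\Big(\frac{x_1}{x_2}+\log x_2\Big),\qquad \alpha_1=x_2^2\,\dd\Big(\frac{x_3}{x_2}\Big),\qquad
\{f,g\}_i=\frac{\alpha_i\wedge\dd f\wedge\dd g}{\dd x_1\wedge\dd x_2\wedge\dd x_3}.
$$
These brackets are linear. Every linear combination $\alpha$ of $\alpha_0,\alpha_1$ satisfies $\alpha\wedge\dd\alpha=0$, so they are compatible Poisson brackets. A complete family consists of two functions. If they are in bi-involution, then $\alpha_0$ and $\alpha_1$ vanish on their common level curves. Hence $x_3/x_2$ and $x_1/x_2+\log x_2$ are constant on these curves, which therefore cannot be algebraic.
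\end{remark}

\section{A condition for rationality}

The branching in Theorem \ref{thm1} comes from the fact that the initial commutative family is moved by coadjoint transformations. If it is not moved, no cover is needed.

\begin{theorem}\label{thm2}
Let $\g$ be the Lie algebra of a connected linear algebraic group $G$. Suppose that $S(\g)$ has a complete subalgebra which is commutative for the Lie--Poisson bracket, is $G$-stable, and contains $p_\g$. Then for every $a\in\g^*$ there is a complete family of rational functions in bi-involution.
\end{theorem}

Consider the case when $\g$ is \emph{Frobenius}, i.e. $\ind\g=0$, so that $\F_a$ consists of constants. A regular $y\in\g^*$ then has a finite stabilizer $G_y$. Its \emph{principal element} $e\in\g$ is defined by the condition $\langle y,[e,\xi]\rangle=\langle y,\xi\rangle$ for all $\xi\in\g$; see \cite{Ooms,GG}. Denote the eigenspaces of $\ad e$ by $\g(\mu)$. As recalled in Section \ref{pf2}, the space $\g(1/2)$ is $G_y$-stable and symplectic with respect to $\A_y$.

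\begin{corollary}\label{frob}
Let $\g$ be a Frobenius Lie algebra of a connected linear algebraic group $G$, and assume that $G_y$ preserves a Lagrangian subspace of $\g(1/2)$. Then for every $a\in\g^*$ there is a complete family of rational functions in bi-involution. In particular, this is so if $G_y$ is Abelian, or if $1/2$ is not an eigenvalue of $\ad e$.
\end{corollary}

\section{Linear algebra related to a pencil of skew-symmetric forms}\label{LA}

Let $P_0,P_\infty$ be skew-symmetric forms on an $n$-dimensional space $V$, and put $P_\lambda=P_0+\lambda P_\infty$. We also regard a form $P$ as a map $V\to V^*$, by $\langle P\xi,\eta\rangle=P(\xi,\eta)$. Let $r$ be the least corank of the forms $P_\lambda$, and put $b=(n+r)/2$. Assume that $P_\infty$ has corank $r$. Let $\lambda_0,\dots,\lambda_d$ be distinct complex numbers which include every $\lambda$ for which the corank of $P_\lambda$ exceeds $r$.

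By the Jordan--Kronecker theorem \cite{Th}, there is a decomposition
$$
V=V'\oplus J_0\oplus\dots\oplus J_d,
$$
orthogonal for all $P_\lambda$, with the following properties.
\begin{itemize}
\item On $J_i$, which may be zero, $P_\infty$ is non-degenerate and $P_\lambda=P_\infty(\lambda-\lambda_i-R_i)$ with $R_i$ nilpotent.
\item On $V'$, every $P_\lambda$ has corank $r$, and its kernel has a basis depending polynomially on $\lambda$. Any $n$ of these kernels span the same subspace $C\subset V'$. This subspace is isotropic for all $P_\lambda$, and $\dim C=(\dim V'+r)/2$.
\end{itemize}
Put $\cO=\C[[t]]$ and $K=\C((t))$, and indicate extension of scalars by a subscript. For each $i$,
$$
Q_i=P_{\lambda_i+t}
$$
is a skew-symmetric form of corank $r$ on $V_K$. Its image is the annihilator of its kernel. So, for a constant covector $v\in V^*$,
\begin{equation}\label{core}
v\in Q_iV_K\iff \langle v,C\rangle=0.
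\end{equation}

\begin{lemma}\label{tors}
The module $T_i=V^*_\cO\cap Q_iV_K$ satisfies $T_i=Q_iV_\cO+P_\infty J_i$ and $t^nT_i\subset Q_iV_\cO$. Elements of $T_i$ which vanish on $J_i$ lie in $Q_iV_\cO$.
\end{lemma}

\begin{proof}
We treat the summands of $V$ separately. On $V'$ and on $J_j$ with $j\neq i$, the rank of $Q_i$ does not drop at $t=0$. By the Smith normal form, the corresponding components of $T_i$ lie in $Q_iV_\cO$. On $J_i$ we have $Q_i=P_\infty(t-R_i)$. Here $(J_i)_\cO=(t-R_i)(J_i)_\cO+J_i$, and $t^n=t^n-R_i^n$ is divisible by $t-R_i$.
\end{proof}

Suppose now that for each $i$ we are given a $b$-dimensional $K$-subspace $\cL_i\subset V_K$ which is isotropic for $Q_i$. It is then maximal isotropic, so
\begin{equation}\label{max}
\Ker Q_i\subset\cL_i,\qquad Q_i\cL_i=\Ann\cL_i.
\end{equation}
These subspaces depend on $t$ and are unrelated to each other. Nevertheless, they determine a constant subspace which is isotropic for the whole pencil.

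\begin{proposition}\label{lagr}
Let
\begin{equation}\label{W}
W=\{v\in V^*\mid v\in Q_i(\cL_i+V_\cO)\text{ for } i=0,\dots,d\}.
\end{equation}
Then $\Ann W\subset V$ has dimension $b$ and is isotropic for both $P_0$ and $P_\infty$.
\end{proposition}

\begin{proof}
Fix $i$, and omit it from the notation $Q_i,R_i,\cL_i$. For $u\in J_i$, put
$$
\xi_u=(t-R)^{-1}u=\sum_{k\ge0}t^{-k-1}R^ku.
$$
Then
\begin{equation}\label{link}
Q\xi_u=P_\infty u,\qquad t\xi_u=u+\xi_{Ru},\qquad Q(\xi_u,\xi_{u'})=\sum_{k\ge0}t^{-k-1}P_\infty(u,R^ku').
\end{equation}
Consider the subspace
$$
U_i=\{u\in J_i\mid \xi_u\in\cL+V_\cO\}.
$$
It is $R$-invariant by the second formula in \eqref{link}. We claim that it is Lagrangian in $(J_i,P_\infty)$.

Let $u,u'\in U_i$, and choose $\eta,\eta'\in V_\cO$ such that $\xi_u-\eta$ and $\xi_{u'}-\eta'$ lie in $\cL$. Since $Q\xi_u$ and $Q\xi_{u'}$ are constant,
$$
0=Q(\xi_u-\eta,\xi_{u'}-\eta')\equiv Q(\xi_u,\xi_{u'})\pmod\cO.
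$$
By \eqref{link}, this gives $P_\infty(u,u')=0$. So $U_i$ is isotropic.

Conversely, let $u\in J_i$ satisfy $P_\infty(u,U_i)=0$. As $U_i$ is $R$-invariant, $Q(\xi_u,\xi_{u'})=0$ for all $u'\in U_i$. Take any $w\in V_\cO^*\cap\Ann\cL$. By \eqref{max} it lies in $Q\cL$, so Lemma \ref{tors} gives $w=Q(\eta+\xi_{u'})$ with $\eta\in V_\cO$ and $u'\in J_i$. By \eqref{max} again, $\eta+\xi_{u'}\in\cL$, so $u'\in U_i$. Therefore
$$
\langle w,\xi_u\rangle=Q(\eta,\xi_u)=-\langle P_\infty u,\eta\rangle\in\cO.
$$
Choose an $\cO$-basis of $V_\cO$ whose first $b$ vectors span $\cL$, and let $w$ run over the last $n-b$ vectors of the dual basis. We see that the last $n-b$ coordinates of $\xi_u$ lie in $\cO$. Hence $u\in U_i$, and the claim is proved. Being $R$-invariant, $U_i$ is isotropic for all $P_\lambda$.

It remains to compute $W$. Write a covector as $v=v'+\sum_j P_\infty u_j$, where $v'\in(V')^*$ and $u_j\in J_j$. By \eqref{core}, the condition $v\in W$ forces $\langle v',C\rangle=0$. Assuming this, Lemma \ref{tors} gives $v-Q_i\xi_{u_i}\in Q_iV_\cO$. So, by \eqref{max}, the $i$-th condition in \eqref{W} means that $u_i\in U_i$. Since each $U_i$ is Lagrangian, we obtain
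$$
\Ann W=C\oplus U_0\oplus\dots\oplus U_d.
$$
This subspace has dimension $b$ and is isotropic for the whole pencil.
\end{proof}

The next lemma shows that the conditions in \eqref{W} involve only finitely many Taylor coefficients.

\begin{lemma}\label{approx}
Let $\phi_1,\dots,\phi_b\in V_\cO$ be a $K$-basis of $\cL_i$ such that $\phi_1\wedge\dots\wedge\phi_b\not\equiv0 \pmod{t^{D+1}}$. If $w\in T_i$ and $\langle w,\phi_j\rangle\in t^{D+n}\cO$ for all $j$, then $w\in Q_i(\cL_i+V_\cO)$.
\end{lemma}

\begin{proof}
Some maximal minor of the matrix formed by the $\phi_j$ has order at most $D$ in $t$. By Cramer's rule, there is $w'\in t^nV^*_\cO$ with $\langle w',\phi_j\rangle=\langle w,\phi_j\rangle$ for all $j$. Then $w-w'\in\Ann\cL_i=Q_i\cL_i$. In particular $w'\in Q_iV_K$, so $t^{-n}w'\in T_i$. By Lemma \ref{tors}, $w'\in Q_iV_\cO$.
\end{proof}

\section{Gauge transformations of the shift line}\label{gauge}

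In this section $\g$ is the Lie algebra of a connected linear algebraic group $G$. We write $n=\dim\g$, $r=\ind\g$, $b=b(\g)$ and $p=p_\g$. Since $G$ is connected, it preserves each component of the singular set, so $p$ is a semi-invariant of $G$. We fix $a\in\g^*$ and algebraically independent polynomials $f_1,\dots,f_b$ such that
\begin{equation}\label{input}
\{f_j,f_k\}=0,\qquad\{f_j,p\}=0\qquad\text{for all } j,k.
\end{equation}
By Rosenlicht's theorem \cite{PV}, there are $r$ algebraically independent rational invariants $c_1,\dots,c_r$ of the coadjoint action.

Factor $p(a+\lambda x)$ over the field of algebraic functions of $x$:
\begin{equation}\label{factor}
p(a+\lambda x)=p(x)\,\lambda^{k_0}\prod_{i=1}^d(\lambda-\lambda_i)^{k_i}.
\end{equation}
Here $\lambda_1,\dots,\lambda_d$ are distinct and non-zero, $k_0\geq0$, and $k_i\geq1$ for $i\geq 1$. Put $\lambda_0=0$. Choose an irreducible variety $X$, \'etale over $\g^*$, on which $\lambda_0,\dots,\lambda_d$ are regular functions with pairwise distinct values. We denote a point of $X$ and its image in $\g^*$ by the same letter $x$. After shrinking $X$, every $x\in X$ has the following properties:
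\begin{enumerate}
\item $x$ is regular, and $a+\lambda x$ is regular for all $\lambda\notin\{\lambda_0,\dots,\lambda_d\}$;
\item for $\mu=1,\dots,n$, the point $a+\mu x$ is regular, and the differentials $\dd c_1,\dots,\dd c_r$ are defined at this point and form a basis of its stabilizer;
\item the differentials $\dd f_1,\dots,\dd f_b$ are independent at $a+x$.
\end{enumerate}
For the first property, note that the singular points with $p\ne0$ form a set of codimension at least two. For generic $x$, no point $a+\lambda x$ with $\lambda\ne0$ lies in this set.

Put
$$
D=\sum_{j=1}^b(\deg f_j-1),\qquad N=D+n+1.
$$
The group $G_N=G(\cO/t^N\cO)$ is a connected complex algebraic group with Lie algebra $\g_\cO/t^N\g_\cO$. Let $G_N^+$ be the kernel of the evaluation map $G_N\to G$ at $t=0$. Consider the smooth irreducible variety
$$
Z=X\times G_N^+\times (G_N)^d
$$
and the natural submersion $\rho\colon Z\to\g^*$. A point $z=(x,g_0,g_1,\dots,g_d)$ of $Z$ determines the curves
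$$
\ell_i(t)=a+(\lambda_i+t)x,\qquad \gamma_i(t)=\Ad^*_{g_i(t)}\ell_i(t),\qquad i=0,\dots,d,
$$
where $\gamma_i$ is defined modulo $t^N$. Let $\mathcal S$ be the following finite set of regular functions on $Z$:
\begin{itemize}
\item the shifts $c_j(a+\mu x)$ for $j=1,\dots,r$ and $\mu=1,\dots,n$;
\item the roots $\lambda_1,\dots,\lambda_d$;
\item the coefficients of $1,t,\dots,t^{N-1}$ in all the series $f_j(\gamma_i(t))$.
\end{itemize}
For $z\in Z$, define
\begin{equation}\label{Lz}
L_z=\{\xi\in\g\mid \rho^*\xi\text{ is a linear combination of the } \dd s(z),\ s\in\mathcal S\},
\end{equation}
where $\xi$ is viewed as a cotangent vector to $\g^*$.

Let $Z^0\subset Z$ be the open set on which
$$
(\dd f_1\wedge\dots\wedge\dd f_b)(\gamma_i(t))\not\equiv0\pmod{t^{D+1}}\quad\text{for all } i.
$$
If $g_i=1$, then by property 3 the left-hand side is a non-zero polynomial in $t$ of degree at most $D$. So $Z^0$ is non-empty, and hence dense.

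\begin{proposition}\label{main}
For every $z\in Z^0$, the subspace $L_z$ has dimension $b$ and is isotropic for both $\A_{x}$ and $\A_a$, where $x=\rho(z)$.
\end{proposition}

\begin{proof}
By property 1, Section \ref{LA} applies to $V=\g$, $P_0=\A_a$ and $P_\infty=\A_x$. In this case $Q_i=\A_{\ell_i(t)}$. As $G$ is smooth, each $g_i$ lifts to an element of $G(\cO)$. Fix such lifts, and put
\begin{equation}\label{phi}
\phi_{ij}=\Ad_{g_i}^{-1}\dd f_j(\gamma_i)\in\g_\cO,\qquad \cL_i=\operatorname{span}_K(\phi_{i1},\dots,\phi_{ib}).
\end{equation}
Since $z\in Z^0$, the vectors $\phi_{i1},\dots,\phi_{ib}$ satisfy the hypothesis of Lemma \ref{approx}. We have $Q_i(\phi_{ij},\phi_{ik})=\{f_j,f_k\}(\gamma_i)=0$, so $\cL_i$ is isotropic of dimension $b$. As $p$ is a semi-invariant, $\Ad_{g_i}^{-1}\dd p(\gamma_i)$ is a non-zero multiple of $\dd p(\ell_i)$. Thus the second condition in \eqref{input} gives
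\begin{equation}\label{dp}
Q_i(\cL_i,\dd p(\ell_i))=0.
\end{equation}

Let $W_z\subset\g^*$ be the image under $\dd\rho$ of the space of tangent vectors at $z$ annihilated by all $\dd s$, $s\in\mathcal S$. Then $L_z=\Ann W_z$. By Proposition \ref{lagr}, it suffices to show that $W_z$ is the space $W$ given by \eqref{W}.

A tangent vector at $z$ consists of $v\in\g^*$ and the elements $g_i^{-1}\dot g_i$. These elements can be written as $(\lambda_i+t)\zeta_i$ modulo $t^N$, with arbitrary $\zeta_i\in\g_\cO$. Indeed, $\lambda_i+t$ is invertible for $i\geq 1$, while for $i=0$ the factor $t$ expresses that $g_0\in G_N^+$. If $\dd\lambda_i(v)=0$, then the derivative of $\gamma_i$ along this tangent vector is $(\lambda_i+t)\Ad^*_{g_i}(v-Q_i\zeta_i)$. So the derivative of $f_j(\gamma_i)$ is
\begin{equation}\label{var}
(\lambda_i+t)\,\langle v-Q_i\zeta_i,\phi_{ij}\rangle\pmod{t^N}.
\end{equation}
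Further, by property 2, the derivatives of all the functions $c_j(a+\mu x)$ vanish if and only if $\langle v,C\rangle=0$.

Suppose that $v\in W_z$, and choose a corresponding tangent vector. Then $\langle v,C\rangle=0$, so $v-Q_i\zeta_i\in T_i$ by \eqref{core}. All $\dd\lambda_i(v)$ vanish, and \eqref{var} shows that $\langle v-Q_i\zeta_i,\phi_{ij}\rangle$ is divisible by $t^{N-1}=t^{D+n}$. By Lemma \ref{approx}, $v\in Q_i(\cL_i+\g_\cO)$ for every $i$. Thus $v\in W$.

Conversely, let $v\in W$, and write $v=Q_i(l_i+\zeta_i)$ with $l_i\in\cL_i$ and $\zeta_i\in\g_\cO$. Then $\langle v,C\rangle=0$ by \eqref{core}. If $\theta$ is the weight of $p$, then \eqref{dp} gives
$$
\langle v,\dd p(\ell_i)\rangle=Q_i(\zeta_i,\dd p(\ell_i))=\theta(\zeta_i)\,p(\ell_i)\in p(\ell_i)\,\cO.
$$
On the other hand, the logarithmic derivative of \eqref{factor} along $v$ reads
$$
\lambda\,\frac{\langle v,\dd p(a+\lambda x)\rangle}{p(a+\lambda x)}=\frac{\langle v,\dd p(x)\rangle}{p(x)}-\sum_{i=1}^d\frac{k_i\,\dd\lambda_i(v)}{\lambda-\lambda_i}.
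$$
We have just seen that the left-hand side has no pole at $\lambda=\lambda_i$. Hence $\dd\lambda_i(v)=0$ for all $i$. So \eqref{var} applies to the tangent vector given by $v$ and the $\zeta_i$, and it vanishes because $\langle v-Q_i\zeta_i,\phi_{ij}\rangle=Q_i(l_i,\phi_{ij})=0$. Thus $v\in W_z$.
\end{proof}

The variables $g_i$ are now eliminated by fixing the values of the superfluous functions. We state this step in a general form.

\begin{proposition}\label{elim}
Let $Z$ be a smooth irreducible variety, let $\rho\colon Z\to M$ be a submersion to a vector space, and let $\mathcal S$ be a finite set of regular functions on $Z$. Define $L_z\subset M^*$ as in \eqref{Lz}, and assume that $\dim L_z=b$ for all $z$. Then there are an irreducible locally closed subvariety $Y\subset Z$, \'etale over $M$, and $b$ functions from $\mathcal S$ whose restrictions $h_1,\dots,h_b$ to $Y$ have differentials forming a basis of $L_z$ at each $z\in Y$.
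\end{proposition}

\begin{proof}
After shrinking $Z$ and discarding some functions, we may assume that $\mathcal S=\{s_1,\dots,s_m\}$ and that the differentials $\dd s_j$ are everywhere independent. Denote their span at $z$ by $E_z$, so that $E_z\cap\rho^*M^*=\rho^*L_z$. Fix $z_0\in Z$, and number the functions so that
\begin{equation}\label{split}
E_z=\rho^*L_z\oplus\operatorname{span}(\dd s_{b+1},\dots,\dd s_m)
\end{equation}
at $z=z_0$. Then $\dd s_{b+1},\dots,\dd s_m$ are independent modulo $\rho^*M^*$ at $z_0$, and hence nearby. So \eqref{split} holds near $z_0$.

Choose functions $u_1,\dots,u_k$, regular near $z_0$, whose differentials complete $\dd s_{b+1},\dots,\dd s_m$ to a basis of $T^*_{z_0}Z/\rho^*M^*$. The common level set of $s_{b+1},\dots,s_m,u_1,\dots,u_k$ through $z_0$ is smooth and \'etale over $M$ at $z_0$. Let $Y$ be a sufficiently small Zariski neighbourhood of $z_0$ in this level set. Restricting \eqref{split} to $T_zY\simeq M$, we see that the differentials of $h_j=s_j|_Y$, $j=1,\dots,b$, span $L_z$.
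\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{pf1}

An arbitrary Lie algebra need not be algebraic, and Sadetov's polynomials need not commute with $p_\g$. Both difficulties are removed by passing first to a subalgebra and then to its algebraic hull. We use two known facts. First, any two semi-invariants commute \cite{OV,Iz}. Second, a Lie algebra $\h$ without proper semi-invariants has $\ind\h$ algebraically independent polynomial invariants \cite[Proposition 4.1 and Lemma 4.6]{OV}.

We also use that the corank of a skew-symmetric form changes by exactly one on restriction to a hyperplane, and that it increases if the hyperplane contains the kernel.

\begin{proposition}[cf. {\cite[Section 3]{OV}}]\label{trunc}
There is a subalgebra $\h\subset\g$ without proper semi-invariants such that $b(\h)=b(\g)$ and every semi-invariant of $\g$ is an invariant in $S(\h)$.
\end{proposition}

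\begin{proof}
Suppose that $f$ is a semi-invariant of weight $\theta\neq0$, and let $\g'=\Ker\theta$. This is an ideal of codimension one. The identity $\theta(\xi)f(x)=\A_x(\xi,\dd f(x))$ shows that $\g_x\subset\g'$ for generic $x$. Hence $\ind\g'=\ind\g+1$, and $b(\g')=b(\g)$. Any semi-invariant $f'$ of $\g$ satisfies $0=\{f',f\}=\theta(\dd f')f$. So $f'$ lies in $S(\g')$, where it is again a semi-invariant. Now repeat this step until no proper semi-invariants are left.
\end{proof}

\begin{proposition}\label{hull}
Let $\h$ be a Lie algebra without proper semi-invariants. Then $\h$ is an ideal in the Lie algebra $\widehat\h$ of a connected linear algebraic group, such that $\widehat\h$ has no proper semi-invariants and
$$
b(\widehat\h)-b(\h)=\dim\widehat\h-\dim\h.
$$
\end{proposition}

\begin{proof}
Embed $\h$ in some $\mathfrak{gl}_m$ by Ado's theorem. Let $H$ be the smallest algebraic subgroup of $\mathrm{GL}_m$ whose Lie algebra $\widehat\h$ contains $\h$. Then $H$ is connected, and $[\widehat\h,\widehat\h]=[\h,\h]$ by \cite[Section 7]{Borel}. By the minimality of $H$, every polynomial in $S(\widehat\h)$ which commutes with $\h$ is $H$-invariant.

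Choose a flag $\h=\h_0\subset\h_1\subset\dots\subset\h_k=\widehat\h$ with one-dimensional steps. All its terms are ideals. Assuming that $\h_j$ has no proper semi-invariants, we show that $\h_{j+1}=\h_j\oplus\C\delta$ has none, and that $b(\h_{j+1})=b(\h_j)+1$.

Let $f$ be a semi-invariant of $\h_{j+1}$ of weight $\theta$. Write it as a polynomial in $\delta$ with leading coefficient $q\in S(\h_j)$. Since $[\h_{j+1},\h_{j+1}]\subset\h_j$, comparing the leading terms gives $\{\xi,q\}=\theta(\xi)q$ for all $\xi\in\h_{j+1}$. In particular, $q$ is a semi-invariant of $\h_j$, and hence an invariant. Therefore $q$ is $H$-invariant, and $\theta=0$.

For generic $x\in\h_{j+1}^*$, the kernel of the restriction of $\A_x$ to $\h_j$ is spanned by the differentials of polynomial invariants of $\h_j$. These polynomials are $H$-invariant, so this kernel lies in $\Ker\A_x$. Thus the corank cannot increase on restriction. It follows that $\ind\h_{j+1}=\ind\h_j+1$, and $b(\h_{j+1})=b(\h_j)+1$.
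\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\h\subset\g$ as in Proposition \ref{trunc} and $\widehat\h\supset\h$ as in Proposition \ref{hull}. Extend $a|_\h$ in any way to $\widehat a\in\widehat\h^*$. By Sadetov's theorem, $S(\widehat\h)$ contains $b(\widehat\h)$ algebraically independent commuting polynomials. They satisfy \eqref{input}, because the fundamental semi-invariant of $\widehat\h$ is an invariant. So Section \ref{gauge} applies to $(\widehat\h,\widehat a)$. It provides a submersion $Z^0\to\widehat\h^*$, a set of functions $\mathcal S$, and subspaces $L_z\subset\widehat\h$.

Let $\rho'\colon Z^0\to\h^*$ be the composition of this submersion with the restriction map. The subspace \eqref{Lz} associated with $\rho'$ and $\mathcal S$ is $L'_z=L_z\cap\h$. By Proposition \ref{main}, it is isotropic for the forms on $\h$ defined by $\rho'(z)$ and by $a|_\h$. Moreover,
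$$
\dim L'_z\ \geq\ b(\widehat\h)-(\dim\widehat\h-\dim\h)=b(\h).
$$
On the dense open set where $\rho'(z)$ is regular, isotropy forces equality. Applying Proposition \ref{elim} to this set, we obtain $b(\h)=b(\g)$ independent algebraic functions $h_1,\dots,h_b$ on $\h^*$ in bi-involution. Since $\h$ is a subalgebra of $\g$, their pullbacks to $\g^*$ are in bi-involution too. This proves the first assertion.

For the second, let $L\subset\h\subset\g$ be the span of $\dd h_1,\dots,\dd h_b$ at a generic point $x$. For all but finitely many $\lambda$, the point $a+\lambda x$ is regular in $\g^*$, and its restriction is regular in $\h^*$. For such $\lambda$, the subspace $L$ is maximal isotropic for $\A_{a+\lambda x}$ both in $\g$ and in $\h$. So it contains the kernels of this form on $\g$ and on $\h$.

A semi-invariant $f$ of $\g$ is an invariant of $\h$. Hence $\dd f(a+\lambda x)\in L$ for almost all $\lambda$, and therefore for all $\lambda$. Likewise, if $a$ is regular and $f$ is a local invariant of $\g$ near $a$, then $\dd f(a+\lambda x)\in L$ for small $\lambda$. So the differentials of all elements of $\F_a$ lie in $L$. Finally, a polynomial whose differential is generically a combination of $\dd h_1,\dots,\dd h_b$ is algebraic over $\C(h_1,\dots,h_b)$.
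\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{pf2}

Let $\mathcal C\subset S(\g)$ be the given subalgebra, and choose algebraically independent $f_1,\dots,f_b\in\mathcal C$. They satisfy \eqref{input}, so Section \ref{gauge} applies to $\g$ itself. Let $E\subset\mathcal C$ be a finite-dimensional $G$-stable subspace containing the $f_j$. For $y\in\g_K^*$, put
$$
\mathcal E(y)=\operatorname{span}_K\{\dd f(y)\mid f\in E\}.
$$
This space has dimension at most $b$, since $\mathcal C$ has transcendence degree $b$. As $E$ is $G$-stable, $\mathcal E(\Ad^*_gy)=\Ad_g\mathcal E(y)$ for all $g\in G(K)$. Therefore, for $z\in Z^0$, the subspace $\cL_i$ in \eqref{phi} equals $\mathcal E(\ell_i)$ and does not depend on $g_i$.

The proof of Proposition \ref{main} shows that $L_z$ is the annihilator of the space \eqref{W}. That space does not depend on the ordering of the roots $\lambda_i$ either. Consequently, $L_z$ depends only on the point $x=\rho(z)\in\g^*$, and we may denote it by $L(x)$.

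Let $Y\subset Z^0$ and $h_1,\dots,h_b$ be given by Proposition \ref{elim}. Over a dense open subset of $\g^*$, the map $Y\to\g^*$ is a finite unramified cover. At a point $x$ of this subset, all branches of all the $h_j$ have differentials in the same subspace $L(x)$. The elementary symmetric functions of the branches of each $h_j$ are rational. Their differentials lie in $L(x)$, so they are in bi-involution. The $h_j$ are algebraic over the field which they generate, so this field has transcendence degree $b$. This proves Theorem \ref{thm2}. \qed

\begin{proof}[Proof of Corollary \ref{frob}]
Put $n=\dim\g$. The group $\{g\in G\mid \Ad^*_gy\in\C^*y\}$ has Lie algebra $\C e$. It acts on $y$ by a character whose differential takes the value $-1$ on $e$. So its identity component is a one-dimensional torus, and $\ad e$ is semisimple with rational eigenvalues.

By the definition of $e$, the covector $y$ vanishes on $\g(\mu)$ for $\mu\ne1$. Hence $\A_y$ pairs $\g(\mu)$ non-degenerately with $\g(1-\mu)$, and pairs it trivially with the other eigenspaces. The group $G_y$ fixes $e$ and preserves each $\g(\mu)$. Let $\mathfrak l\subset\g(1/2)$ be a $G_y$-stable Lagrangian subspace. Such a subspace always exists if $G_y$ is Abelian, as one sees from the weight decomposition. Put
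$$
\mathfrak u=\mathfrak l\oplus\bigoplus_{\mu>1/2}\g(\mu).
$$
This is a $G_y$-stable subalgebra which is Lagrangian for $\A_y$. All its weights are positive, so it is the Lie algebra of a unipotent subgroup $U\subset G$ normalized by $G_y$.

Consider the $G$-stable subalgebra
$$
\mathcal C=\{f\in S(\g)\mid f(\Ad^*_{gu}y)=f(\Ad^*_gy)\text{ for all } g\in G,\ u\in U\}.
$$
It contains $p_\g$, because $U$ has no non-trivial characters. For $f\in\mathcal C$, the differential $\dd f(y)$ is $\A_y$-orthogonal to $\mathfrak u$, and so lies in $\mathfrak u$. Thus the Lie--Poisson brackets of elements of $\mathcal C$ vanish at $y$. By $G$-stability they vanish on the open orbit of $y$, so $\mathcal C$ is commutative.

Since $U$ is unipotent, $G/U$ is quasi-affine \cite{PV}, and $\C[G]^U$ has transcendence degree $n/2$. The same is true of its subalgebra of invariants under the right action of the finite group $G_y$. These invariants are regular functions on the open orbit $G/G_y=\{p_\g\ne0\}$. After multiplication by powers of $p_\g$ they become elements of $\mathcal C$. Hence $\mathcal C$ has transcendence degree $n/2=b(\g)$, and Theorem \ref{thm2} applies.
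\end{proof}

\end{document}
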